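# The smallest Wald statistic at a quadratic singularity: a proof of the Drton–Xiao conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the gradient of a tested restriction vanishes, the Wald statistic has a nonstandard limit that depends on nuisance parameters. Drton and Xiao conjectured that at every quadratic singularity this limit stochastically dominates $\chi^2_1/4$. We prove the conjecture and determine the cases of equality. The bound extends to all quadratic polynomials in Gaussian vectors with arbitrary mean, so it holds uniformly near the singularity, under the null and under alternatives. It follows from a sharp inequality for the angle between a uniformly random unit vector and its image under a symmetric matrix. We also show that the analogous bound $\chi_1^2/d^2$ is false in every degree $d\ge4$.

## 1. Introduction

For a polynomial $f$ on $\mathbb R^n$ and $X\sim N(\theta,\Sigma)$, put

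$$
W=\frac{f(X)^2}{\nabla f(X)^\top\Sigma\,\nabla f(X)} .
$$

Dufour, Renault and Zinde-Walsh [1] and Drton and Xiao [2] showed that, with $\theta=0$, this is the limiting null law of the Wald statistic for one polynomial restriction. Here $\Sigma$ is the asymptotic covariance of the estimator, and $f$ is the lowest-order homogeneous part of the restriction at the true parameter.

If $f$ has degree $d=1$, then $W\sim\chi^2_1$. The basic singular case is $d=2$, which covers tetrads, indirect effects and other bilinear restrictions. The law of $W$ then generally depends on $f$ and $\Sigma$, and both papers seek bounds free of these nuisance parameters.

### Previously known results

Write $\le_{\rm st}$ for the usual stochastic order. In the first three items, $\theta=0$ and $f$ is homogeneous of degree $d$.

- **Upper bound.** One has $W\le_{\rm st}\chi_n^2/d^2$ ([1, Theorem 5.1] for one restriction, and [2] for $d=2$). For $d=2$ this is attained.

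- **Exact laws.** Glonek [3] proved that $W\sim\chi_1^2/4$ for $f=x_1x_2$ and every $\Sigma$. Drton and Xiao conjectured that $W\sim\chi^2_1/d^2$ for every monomial, and Pillai and Meng [4] proved this.

- **Lower bound.** Drton and Xiao [2, §3.3] also conjectured that
$$W\ge_{\rm st}\tfrac14\chi_1^2\quad\text{for every quadratic form } f(x)=x^\top Ax \text{ and every }\Sigma .$$
They proved this when $n=2$, when the eigenvalues of $A\Sigma$ have one sign, and when these eigenvalues all equal $\pm1$. To my knowledge the general case has remained open.

- **Small values.** For standard Gaussian $Z$ and any $f$ of degree $d$, Kane's relative anticoncentration lemma [6] gives $P(|f(Z)|\le t|\nabla f(Z)|)=O(d^2t)$. Kane [5] also proved the sharp bound $d/\sqrt{2\pi}$ on the Gaussian surface area of $\{f>0\}$, which corresponds to the limit $t\to0$. Neither result controls the upper tail of $W$.

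### New results

**Theorem A.** *Let $X\sim N(\theta,\Sigma)$, with any $\theta\in\mathbb R^n$ and any positive semidefinite $\Sigma$. Let $f$ be a real polynomial of degree at most two such that $f(X)$ is not almost surely constant. Then*

$$
P(W>t)\ \ge\ P(\chi^2_1>4t)\qquad\text{for all }t>0. \tag{1}
$$

*Suppose further that $\theta=0$ and $f$ is a quadratic form. If $f(X)$ is almost surely a product of two real linear forms in $X$, equality holds for all $t$. Otherwise (1) is strict for all $t$.*

This proves the conjecture and shows that Glonek's example is the only extremal quadratic form. It follows from a geometric inequality.

**Theorem B.** *Let $U$ be uniform on the unit sphere of $\mathbb R^n$, $n\ge2$, and let $A\ne0$ be a real symmetric matrix. For every $\varepsilon\in(0,1)$,*

$$
P\left(\frac{|U^\top AU|}{|AU|}>\varepsilon\right)\ \ge\ P(|U_1|>\varepsilon). \tag{2}
$$

*Equality holds if and only if $A$ has at most one positive and at most one negative eigenvalue, counted with multiplicity.*

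Thus $U$ is stochastically closer to the line through $AU$ than to a fixed line. Theorem B also yields the corresponding bound for elliptical limit laws; see (12).

The mean and the lower-order terms in Theorem A are arbitrary. This gives a statement about Wald tests that is uniform over drifting parameters.

**Corollary C.** *Let $g$ be a real $C^2$ function near $\theta_0\in\mathbb R^n$ whose gradient and Hessian do not both vanish at $\theta_0$. Suppose that $\theta_T\to\theta_0$, $\rho_T\to\infty$, and*

$$\rho_T(\hat\theta_T-\theta_T)\Rightarrow N(0,V),\qquad \hat V_T\to_p V,$$

*where $V$ is positive definite. For any real numbers $\gamma_T$, the Wald statistic for the hypothesis $g(\theta)=\gamma_T$,*

$$
W_T=\frac{\rho_T^2\,(g(\hat\theta_T)-\gamma_T)^2}{\nabla g(\hat\theta_T)^\top\hat V_T\nabla g(\hat\theta_T)},
$$

*satisfies $\liminf_T P(W_T>t)\ge P(\chi_1^2>4t)$ for all $t>0$.*

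The bound is attained by $g(\theta)=\theta_1\theta_2$ at the origin. So $P(\chi^2_1>4t)$ is exactly the lowest asymptotic rejection probability that a singularity of order two can cause, in any dimension.

The Pillai–Meng theorem and Kane's surface area bound both suggest that $\chi_1^2/d^2$ should be a lower bound in degree $d$. This is false.

**Theorem D.** *For every $d\ge4$ there is a homogeneous polynomial $f$ of degree $d$ in two variables such that, with $X\sim N(0,I_2)$,*

$$\lim_{t\to\infty}\frac{P(W>t)}{P(\chi_1^2>d^2t)}<1 .$$

I do not know whether the bound holds for $d=3$.

### Method

We write a Laplace transform associated with the event $\{U^\top AU>\varepsilon|AU|\}$ as a one-dimensional integral and split it in two. The first part, added to its counterpart for $-A$, gives exactly the right side of (2). The task is then to show that the second part contributes a nonnegative amount.

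Its integrand contains one factor for each eigenvalue. We change variables using the tangent lines to the curve on which the factor of the largest eigenvalue vanishes. Along these lines every factor has only real zeros, which exhibits the integrand as the Laplace transform of a positive measure.

## 2. Proof of Theorem B

### 2.1 Laplace transforms

For a positive Borel measure $\nu$ on $\mathbb R$, write $\hat\nu(s)=\int e^{sx}\nu(dx)$. Let $\mathcal M$ be the class of such transforms that are finite on $(0,\tfrac12)$. Such a transform determines its measure.

The class $\mathcal M$ is closed under products, by convolution. By Tonelli's theorem it is also closed under positive mixtures whose transforms are finite. In the mixtures below, all coefficients depend continuously on the mixing parameter.

We need three members of $\mathcal M$.

**(a)** $(1-ms)^{-1/2}$, for $m\le2$. This is the transform of the law of $m\chi_1^2/2$. That law is carried by $(-\infty,0]$ if $m\le0$, and its support is unbounded above if $m>0$.

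**(b)** $(s+b)^{-r}$, for $b\ge0$ and $r>0$. The measure has density $|x|^{r-1}e^{bx}/\Gamma(r)$ on $x<0$.

**(c)** $\big((s+b')/(s+b)\big)^{1/2}$, for $b'>b>0$. This equals $\big(1-\frac{b'-b}{s+b'}\big)^{-1/2}$, whose binomial series has positive coefficients. By (b), it is the transform of a positive measure on $(-\infty,0]$.

### 2.2 An integral representation

Fix $\varepsilon\in(0,1)$ and put $\delta=1-\varepsilon^2$. Let $Z\sim N(0,I_n)$, $U=Z/|Z|$, and

$$C_A=\frac{U^\top AU}{|AU|}.$$

Until §2.5, assume that $A$ has a positive eigenvalue. Positive scaling does not change $C_A$, so we may take the eigenvalues to be

$$1=\lambda_1\ge\lambda_2\ge\dots\ge\lambda_n .$$

Define a measure on $\mathbb R$ by

$$
\mu(B)=E\Big[|Z|^{-1}\,\mathbf 1\{Z^\top AZ-\varepsilon|Z||AZ|\in B\}\Big].
$$

Its mass $M=E|Z|^{-1}$ is finite because $n\geq2$. Since $Z^\top AZ\le|Z|^2$, its transform is finite on $(0,\frac12)$. Independence of $|Z|$ and $U$ gives

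$$
\mu(0,\infty)=M\,P(C_A>\varepsilon). \tag{3}
$$

The Laplace transform of the Lévy density gives, for $u,v>0$,

$$
\int_0^\infty k^{-3/2}e^{-(u/k+vk)/2}\,dk=\sqrt{2\pi/u}\;e^{-\sqrt{uv}} .
$$

Take $u=s\varepsilon^2|Z|^2$ and $v=s|AZ|^2$, multiply by $e^{sZ^\top AZ}$, and take expectations. For $0<s<\frac12$ we obtain

$$
\hat\mu(s)=\varepsilon\sqrt{\frac{s}{2\pi}}\int_0^\infty k^{-3/2}\prod_{i=1}^n\Delta_{\lambda_i}(s,k)^{-1/2}\,dk, \tag{4}
$$

where

$$
\Delta_\lambda(s,k)=1+s\Big(\frac{\varepsilon^2}{k}-2\lambda+k\lambda^2\Big).
$$

For $\lambda\le1$, $k>0$ and $0<s<\frac12$, we have $\Delta_\lambda>1-2s>0$. We split the integral in (4) at $k=\delta s$.

### 2.3 The part $k<\delta s$

Put $k=sj$ with $0<j<\delta$. Then

$$
\Delta_\lambda=1+\frac{\varepsilon^2}j-2s\lambda+js^2\lambda^2
=\Big(1+\frac{\varepsilon^2}j\Big)(1-r_+s\lambda)(1-r_-s\lambda),
$$

where

$$
r_\pm=r_\pm(j)=\frac{1\pm\sqrt{\delta-j}}{1+\varepsilon^2/j}\in(0,2).
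$$

Let $\tilde Z$ be an independent copy of $Z$, and set

$$
\xi_j(A)=\tfrac12\big(r_+Z^\top AZ+r_-\tilde Z^\top A\tilde Z\big),
\qquad
\omega(dj)=\frac{\varepsilon}{\sqrt{2\pi}}\,j^{-3/2}\Big(1+\frac{\varepsilon^2}{j}\Big)^{-n/2}dj .
$$

By (a), this part of (4) equals $\hat\sigma(s)$, where

$$
\sigma(B)=\int_0^\delta P(\xi_j(A)\in B)\,\omega(dj). \tag{5}
$$

Neither $r_\pm$ nor $\omega$ depends on $A$.

To find the mass of $\omega$, substitute $w=\varepsilon/\sqrt j$:

$$
\omega(0,\delta)=\sqrt{2/\pi}\int_{\varepsilon/\sqrt\delta}^\infty(1+w^2)^{-n/2}\,dw .
$$

The same expression with lower limit $0$ equals $M$, because $(1+w^2)^{-n/2}=Ee^{-w^2|Z|^2/2}$. The variable $|Z_1|/(Z_2^2+\dots+Z_n^2)^{1/2}$ has density proportional to $(1+w^2)^{-n/2}$ on $(0,\infty)$, by the formula for Student's density. It exceeds $\varepsilon/\sqrt\delta$ exactly when $|U_1|>\varepsilon$. Therefore

$$
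\omega(0,\delta)=M\,P(|U_1|>\varepsilon). \tag{6}
$$

### 2.4 The part $k>\delta s$

**Key Lemma.** *The function*

$$
J(s)=\int_{\delta s}^\infty k^{-3/2}\prod_{i=1}^n\Delta_{\lambda_i}(s,k)^{-1/2}\,dk,\qquad 0<s<\tfrac12,
$$

*is the transform of a positive measure $\nu$. If $\lambda_2\le0$, then $\nu(0,\infty)=0$. If $\lambda_2>0$, then $\nu(1,\infty)>0$.*

*Proof.* The function $J$ is finite by (4). Put $k_\pm=1\pm\sqrt\delta$. These are the zeros of $2k-k^2-\varepsilon^2$.

**Step 1: the range $k\ge k_+$.** For fixed $k$ we have $\Delta_\lambda=1-ms$, with

$$m=2\lambda-k\lambda^2-\varepsilon^2/k<2 .$$

By (a), the integral over $k\ge k_+$ belongs to $\mathcal M$. On this range, $m\le0$ if $\lambda\le0$ or $\lambda=1$. So if $\lambda_2\le0$, the corresponding measure is carried by $(-\infty,0]$.

**Step 2: tangent lines.** For $1\le k<k_+$ define

$$
\psi(k)=\frac{k}{2k-k^2-\varepsilon^2}
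=\frac1{2\sqrt\delta}\Big(\frac{k_+}{k_+-k}+\frac{k_-}{k-k_-}\Big).
$$

The factor of the largest eigenvalue is then $\Delta_1(s,k)=1-s/\psi(k)$. The second expression for $\psi$ shows that $\psi''>0$. Also

$$
\psi'(k)=\frac{k^2-\varepsilon^2}{(2k-k^2-\varepsilon^2)^2}>0,\qquad \psi(k)\ge\psi(1)=\frac1\delta>1 .
$$

For $\kappa\in(1,k_+)$, the tangent to the curve $s=\psi(k)$ at $k=\kappa$ is the line

$$
k=as+c,\qquad a=\frac1{\psi'(\kappa)}>0,\qquad
c=\kappa-a\psi(\kappa)=\frac{2\kappa^2(\kappa-1)}{\kappa^2-\varepsilon^2}\in(0,\kappa). \tag{7}
$$

As $\kappa\downarrow1$, $(a,c)\to(\delta,0)$. As $\kappa\uparrow k_+$, $(a,c)\to(0,k_+)$. For fixed $s\in(0,\frac12)$, differentiating $k=\kappa+(s-\psi(\kappa))/\psi'(\kappa)$ gives

$$
\frac{\partial k}{\partial\kappa}=a^2\psi''(\kappa)\,(\psi(\kappa)-s)>0. \tag{8}
$$

So $\kappa\mapsto k$ maps $(1,k_+)$ bijectively onto $(\delta s,k_+)$. The remaining part of $J$ is therefore

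$$
\int_1^{k_+}\Big[k^{-3/2}\Delta_1^{-1/2}\frac{\partial k}{\partial\kappa}\Big]\prod_{i=2}^n\Delta_{\lambda_i}^{-1/2}\,d\kappa,
\qquad k=as+c. \tag{9}
$$

The limits no longer depend on $s$. We show that for each fixed $\kappa$ the integrand lies in $\mathcal M$.

**Step 3: all zeros are real.** Fix $\kappa$ and $\lambda\le1$. Consider the polynomial in $s$

$$
P_\lambda(s)=k\Delta_\lambda(s,k)=k-s\,(2\lambda k-\lambda^2k^2-\varepsilon^2),\qquad k=as+c .
$$

We have $P_\lambda(0)=c>0$ and $P_\lambda(-c/a)=-\varepsilon^2c/a<0$. Hence $P_\lambda$ has a zero $-b_\lambda$ with

$$0<b_\lambda<c/a .$$

If $\lambda=0$, the polynomial is linear and this is its only zero. Otherwise it is a cubic with leading coefficient $\lambda^2a^2>0$. Evaluate it at $s_\lambda=(\kappa/\lambda-c)/a$, the point where $\lambda k=\kappa$. Using $a\psi(\kappa)=\kappa-c$, we get

$$
P_\lambda(s_\lambda)=\frac\kappa\lambda-\frac{\kappa\, s_\lambda}{\psi(\kappa)}
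=\frac{\kappa c}{\kappa-c}\Big(1-\frac1\lambda\Big).
$$

There are three cases.

- If $0<\lambda<1$, then $s_\lambda>0$ and $P_\lambda(s_\lambda)<0$. Since $P_\lambda$ is positive at $0$ and near $+\infty$, it has two positive zeros.
- If $\lambda<0$, then $s_\lambda<-c/a$ and $P_\lambda(s_\lambda)>0$. Since $P_\lambda$ is negative at $-c/a$ and near $-\infty$, it has two zeros below $-c/a$.
- If $\lambda=1$, then $P_1=(2k-k^2-\varepsilon^2)(\psi(k)-s)$ near the point of tangency. So $s=\psi(\kappa)$ is a double zero, and
$$P_1(s)=a^2(s+b_1)(\psi(\kappa)-s)^2 .$$

In every case,

$$P_\lambda(s)=c\,(1+s/b_\lambda)(1-m_\lambda s)(1-m'_\lambda s),$$

where $m_\lambda$ and $m'_\lambda$ are real and have the sign of $\lambda$. Both are zero if $\lambda=0$. Both are at most $2$, because $P_\lambda>0$ on $(0,\frac12)$.

**Step 4: positivity.** Step 3 gives

$$
\Delta_\lambda^{-1/2}=\Big(\frac{k}{P_\lambda}\Big)^{1/2}
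=\Big(\frac{ab_\lambda}{c}\Big)^{1/2}\Big(\frac{s+c/a}{s+b_\lambda}\Big)^{1/2}(1-m_\lambda s)^{-1/2}(1-m'_\lambda s)^{-1/2}.
$$

This lies in $\mathcal M$ by (a) and (c).

In the bracket of (9), the factor $\psi(\kappa)-s$ of the Jacobian (8) cancels against the double zero of $P_1$:

$$
k^{-3/2}\Delta_1^{-1/2}\frac{\partial k}{\partial\kappa}
=k^{-1}P_1^{-1/2}\frac{\partial k}{\partial\kappa}
=\psi''(\kappa)\,(s+c/a)^{-1}(s+b_1)^{-1/2}.
$$

By (b), this is the transform of a nonzero positive measure on $(-\infty,0]$. Thus (9) lies in $\mathcal M$, and so does $J$.

If $\lambda_2\le0$, every measure used in Steps 1 and 4 is carried by $(-\infty,0]$. If $\lambda_2>0$, then for every $\kappa$ the factor $i=2$ in (9) corresponds to a measure with support unbounded above. Convolution with nonzero positive measures preserves this property, so $\nu(1,\infty)>0$. ∎

### 2.5 Conclusion

We have shown that

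$$
\frac{\hat\mu(s)}s=\frac{\hat\sigma(s)}s+\frac{\varepsilon}{\sqrt{2\pi}}\,s^{-1/2}\hat\nu(s),\qquad 0<s<\tfrac12 .
$$

By Tonelli's theorem, $\hat\mu(s)/s=\int e^{sx}\mu(x,\infty)\,dx$, and likewise for $\sigma$. By (b) and uniqueness of Laplace transforms, for almost every $x$,

$$
\mu(x,\infty)=\sigma(x,\infty)+\frac{\varepsilon}{\pi\sqrt2}\int_{(x,\infty)}\frac{\nu(dy)}{\sqrt{y-x}} . \tag{10}
$$

Take $0<x<1$. If $\lambda_2\le0$, the last integral vanishes. If $\lambda_2>0$, it is at least $\int_{(1,\infty)}y^{-1/2}\nu(dy)>0$. Let $x\downarrow0$ through points where (10) holds. By (3) and (5),

$$
M\,P(C_A>\varepsilon)\ \ge\ \int_0^\delta P(\xi_j(A)>0)\,\omega(dj), \tag{11}
$$

with strict inequality exactly when $A$ has at least two positive eigenvalues.

Both sides of (11) are unchanged by positive scaling of $A$, and both vanish if $A$ has no positive eigenvalue. So (11) and its strictness criterion hold for every symmetric $A\neq0$.

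Apply (11) to $A$ and to $-A$, and add. We have $C_{-A}=-C_A$ and $\xi_j(-A)=-\xi_j(A)$. Also $P(\xi_j(A)=0)=0$, since $\xi_j(A)$ is a nonzero polynomial in $(Z,\tilde Z)$. By (6),

$$
M\,P(|C_A|>\varepsilon)\ \ge\ \omega(0,\delta)=M\,P(|U_1|>\varepsilon).
$$

Equality holds exactly when neither $A$ nor $-A$ has two positive eigenvalues. This proves Theorem B. ∎

## 3. Proof of Theorem A

**Centred quadratic forms.** We pass from the sphere to $W$ by polar coordinates, as Drton and Xiao did for eigenvalues $\pm1$. The case $n=1$ is immediate, so let $n\ge2$.

Let $f(x)=x^\top Ax$ and $X=\Sigma^{1/2}Y$, where $Y$ is any spherically symmetric vector with $P(Y=0)=0$. Put $B=\Sigma^{1/2}A\Sigma^{1/2}$, which is nonzero because $f(X)$ is not constant. Write $Y=RU$, with $U$ uniform on the sphere and independent of $R=|Y|$. Then

$$4W=\frac{(Y^\top BY)^2}{|BY|^2}=R^2C_B^2 .$$

Conditioning on $R$ and applying Theorem B gives

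$$
P(W>t)\ \ge\ P(Y_1^2>4t). \tag{12}
$$

This is the bound for elliptical laws. For standard Gaussian $Y$ it is (1).

In the Gaussian case $P(R^2>4t)>0$. So (12) is strict unless $B$ has at most one eigenvalue of each sign, in which case it is an equality. That condition says exactly that $Y^\top BY$ is a product of two real linear forms. Their coefficient vectors lie in the range of $B$, so they are linear forms in $X$. This proves the equality statement.

**General quadratics and means.** Put $h(z)=f(\theta+\Sigma^{1/2}z)$. Then $W$ has the law of $h(Z)^2/|\nabla h(Z)|^2$, and $\nabla h(Z)\ne0$ almost surely.

Call a law *good* if it satisfies (1). Mixtures of good laws are good. Weak limits of good laws are good, because the right side of (1) is continuous in $t$. We extend the centred case, which holds in every dimension, in three steps.

1. Let $h=\sum_i\lambda_iz_i^2+m$, with some $\lambda_i\neq0$. Add $N$ new variables and consider the quadratic form
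$$\sum_i\lambda_iz_i^2+\frac mN\sum_{l=1}^Ny_l^2 .$$
Its Wald variable is
$$\frac{\big(\sum_i\lambda_iZ_i^2+mS_N/N\big)^2}{4\sum_i\lambda_i^2Z_i^2+4m^2S_N/N^2},\qquad S_N\sim\chi_N^2 .$$
This has a good law and converges in distribution to $W$ as $N\to\infty$.

2. Let the Hessian of $h$ be nonsingular. After a rotation, $h=\sum_i\lambda_i(z_i+a_i)^2+m$. Then
$$W=\frac{(\sum_i\lambda_iQ_i+m)^2}{4\sum_i\lambda_i^2Q_i},\qquad Q_i=(Z_i+a_i)^2 .$$
The $Q_i$ are independent, and each is a Poisson mixture of the central laws $\chi^2_{1+2K_i}$. Given the Poisson variables $K_i$, we are in case 1 with $\lambda_i$ repeated $1+2K_i$ times. So the law of $W$ is good.

3. In general, $h(z)+\eta|z|^2$ has a nonsingular Hessian for all small $\eta>0$. Its Wald variable converges almost surely to that of $h$ as $\eta\downarrow0$.

This proves Theorem A. ∎

## 4. Proof of Corollary C

Put $X_T=\rho_T(\hat\theta_T-\theta_T)$, $H=\nabla^2g(\theta_0)$, and

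$$
\ell_T=\frac{|\nabla g(\theta_T)|}{\rho_T}+\frac1{\rho_T^2},\qquad
f_T(x)=\frac{g(\theta_T+x/\rho_T)-\gamma_T}{\ell_T}.
$$

Then

$$W_T=\frac{f_T(X_T)^2}{\nabla f_T(X_T)^\top\hat V_T\nabla f_T(X_T)} .$$

Every subsequence has a further subsequence along which

$$
\frac{\nabla g(\theta_T)}{\rho_T\ell_T}\to b,\qquad
\frac1{\rho_T^2\ell_T}\to\tau,\qquad
f_T(0)\to m\in[-\infty,\infty],
$$

where $|b|+\tau=1$. Along it, Taylor's theorem shows that $f_T-f_T(0)$ converges to

$$q(x)=b^\top x+\tfrac\tau2\,x^\top Hx$$

locally uniformly, together with first derivatives.

The polynomial $q$ is not constant. This is clear if $H\ne0$. If $H=0$, then $\nabla g(\theta_0)\ne0$, which forces $\tau=0$ and $|b|=1$.

Let $X\sim N(0,V)$. The denominator of $W_T$ converges in distribution to $\nabla q(X)^\top V\nabla q(X)$, which is almost surely positive. If $|m|=\infty$, then $W_T\to\infty$ in probability. Otherwise $W_T$ converges in distribution to the Wald variable of $q+m$, and Theorem A and the portmanteau theorem give the bound. Since the initial subsequence was arbitrary, the corollary follows. ∎

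## 5. Proof of Theorem D

Let $d\geq4$ and

$$h(v)=(v+2)^{d-2}\big((v-d+2)^2+4\big).$$

Its roots $\zeta_1,\dots,\zeta_d$ satisfy

$$\sum_j\zeta_j=0,\qquad S:=\sum_j\zeta_j^2=2d(d-2)-8>0 .$$

Direct differentiation gives

$$h'(v)=(v+2)^{d-3}\big(d(v-d+3)^2+3d-8\big),$$

so $h/h'$ has no real pole. At infinity, $h'/h=d/v+S/v^3+O(v^{-4})$. Hence

$$K(v)=v\Big(\frac{d\,h(v)}{h'(v)}-v\Big)$$

is bounded on $\mathbb R$. Fix $\eta>0$ with $\eta^2\sup|K|<1$, and set

$$
f(x,y)=\prod_j(x-\eta\zeta_jy)=(x+2\eta y)^{d-2}\big((x-(d-2)\eta y)^2+4\eta^2y^2\big).
$$

Put $G(\varphi)=f(\cos\varphi,\sin\varphi)$ and $u=G'/(d\,G)$. In polar coordinates,

$$d^2W=\frac{R^2}{1+u(\varphi)^2},$$

where $R^2\sim\chi^2_2$ is independent of the uniform angle $\varphi$. Since $u$ has period $\pi$,

$$
P(d^2W>t)=\frac{e^{-t/2}}\pi\int_{-\pi/2}^{\pi/2}e^{-t\,u(\varphi)^2/2}\,d\varphi . \tag{13}
$$

At points where $y\ne0$ and $f\ne0$, put $v=x/(\eta y)$. Then

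$$
\frac{xf_y-yf_x}{f}=\frac{h'(v)}{\eta\, h(v)}\big(\eta^2K(v)-1\big)\neq0 .
$$

On the unit circle the left side is $G'/G$. At zeros of $G$, $|u|\to\infty$. So on $[-\pi/2,\pi/2]$, the function $|u|$ is bounded away from zero outside any neighbourhood of $0$.

Near $0$,

$$
\log G(\varphi)=d\log\cos\varphi+\sum_j\log(1-\eta\zeta_j\tan\varphi)
=-\tfrac12(d+\eta^2S)\varphi^2+O(\varphi^3).
$$

Thus $u(0)=0$ and $|u'(0)|=1+\eta^2S/d$. Apply Laplace's method to (13), and use $P(\chi_1^2>t)\sim\sqrt{2/(\pi t)}\,e^{-t/2}$. This gives

$$
\lim_{t\to\infty}\frac{P(d^2W>t)}{P(\chi_1^2>t)}=\frac1{1+\eta^2S/d}<1 .
$$

This proves Theorem D. ∎

## 6. Several restrictions

For one restriction with a quadratic singularity, the limiting null law is now known to satisfy

$$\tfrac14\chi_1^2\ \le_{\rm st}\ W\ \le_{\rm st}\ \tfrac14\chi_n^2,$$

and both ends are attained.

By the Cauchy–Schwarz inequality, a joint Wald statistic is at least as large as the statistic for any one of its restrictions. So the lower bound of Corollary C holds for every system that contains one restriction satisfying its hypothesis. Two examples with identity covariance show what does not carry over.

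First, the lower bound cannot be raised to $\chi_q^2/4$ for $q$ quadratic restrictions. For the restrictions $(x_1x_2,\,x_1x_3)$ at the origin, the limit is

$$\frac{Z_1^2(Z_2^2+Z_3^2)}{Z_1^2+Z_2^2+Z_3^2}\le Z_1^2,$$

which puts more mass near zero than $\chi^2_2/4$ does.

Second, the chi-square upper bound fails for restrictions of different degrees, although the 2013 preprint of [1] states it in that generality. For $(x_1,\,x_1^2+x_2^2)$ at the origin, the limit is

$$Z_1^2+\frac{(Z_2^2-Z_1^2)^2}{4Z_2^2},$$

which has infinite mean.
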